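\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator\var{var}
\DeclareMathOperator\cov{cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A short proof of the covariance inequality \\ for the asymptotic empirical copula process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Genest and Segers showed that for a bivariate left-tail decreasing copula, estimating the margins can only lower the asymptotic covariance function of the empirical process. A short proof is given, in which the difference between the two covariance functions is factored as a difference of squares. A single elementary inequality then suffices, whatever the relative position of the two points.
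\end{abstract}

\section{Introduction}
\label{section:1}

Let $(X,Y)$ be a random pair with continuous margins $F$ and $G$. Its copula $C$ is the distribution function of $(F(X),G(Y))$. Given $n$ independent copies $(X_i,Y_i)$ of the pair, one can estimate $C$ by the empirical distribution function $C_n$ of the points $(F(X_i),G(Y_i))$, provided that $F$ and $G$ are available. Substituting the empirical margins for $F$ and $G$ produces a second estimator, the empirical copula $\hat C_n$, which involves the ranks only.

The large-sample fluctuations of $n^{1/2}(C_n-C)$ are described by a continuous, centered Gaussian process $\C$ on $[0,1]^2$ such that
\begin{equation}
\label{eq:cov}
\cov\{\C(u,v),\C(s,t)\} = C(u\wedge s,v\wedge t)-C(u,v)\,C(s,t),
\end{equation}
where $\wedge$ stands for the minimum. When $C$ has partial derivatives $\dot C_1$ and $\dot C_2$ on $(0,1)^2$, introduce the two marginal corrections
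$$
\LL_1(u,v)=\dot C_1(u,v)\,\C(u,1), \qquad \LL_2(u,v)=\dot C_2(u,v)\,\C(1,v),
$$
and put
$$
\CC=\C-\LL_1-\LL_2 .
$$
The boundary of the square causes no difficulty. If $u\in(0,1)$ and $v\in\{0,1\}$, then $\dot C_1(u,v)=v$. If $u\in\{0,1\}$, then $\C(u,1)=0$ almost surely, so the value of $\dot C_1(u,v)$ is immaterial and is taken to be $0$. The same goes for $\dot C_2$.

Under continuity conditions on the derivatives, $\CC$ is the weak limit of $n^{1/2}(\hat C_n-C)$; see \cite{FRW,Rueschendorf,Segers}. This explains the interest of $\CC$ but plays no part in the proofs below.

Genest and Segers \cite{GS2010} discovered that the covariance function of $\CC$ lies below that of $\C$ whenever $C$ is left-tail decreasing. Their proof expands the difference into eight terms, which are then evaluated and paired off in two different ways, according to the position of $(s,t)$ relative to $(u,v)$. It is shown here that the expansion, the pairings and the distinction of cases can all be avoided by working with $\C+\CC$ and $\C-\CC$.

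Section~\ref{section:2} contains the theorem and the inequality from which it is derived. Its statistical meaning is recalled in Section~\ref{section:3}, and the two proofs are compared in Section~\ref{section:4}. The complete argument is in the Appendix.

\section{Main result}
\label{section:2}

A copula $C$ is called left-tail decreasing (LTD), after \cite{EP}, if for all $u,v\in[0,1]$ the maps
$$
z\mapsto C(z,v)/z \qquad\text{and}\qquad z\mapsto C(u,z)/z
$$
are non-increasing on $(0,1]$. Differentiating these maps, and recalling that $C$ is non-decreasing in each argument, one gets, for all $u,v\in[0,1]$,
\begin{equation}
\label{eq:der}
0\le u\,\dot C_1(u,v)\le C(u,v), \qquad 0\le v\,\dot C_2(u,v)\le C(u,v).
\end{equation}

The following is Proposition~1 of \cite{GS2010}. Continuity of the derivatives is assumed there, but the inequality itself does not require it.

\begin{proposition}[Genest and Segers]
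\label{p:main}
Let $C$ be an LTD copula having partial derivatives on $(0,1)^2$. For every choice of $\bx,\by\in[0,1]^2$, one has
\begin{equation}
\label{eq:main}
\cov\{\CC(\bx),\CC(\by)\}\le\cov\{\C(\bx),\C(\by)\}.
\end{equation}
\end{proposition}

The same authors had previously obtained \eqref{eq:main} for extreme-value copulas and points on a common curve $z\mapsto(z^{1-t},z^t)$; see \cite[Proposition~4.2]{GS2009}. Later, B\"ucher \cite{Buecher} found a similar advantage of ranks in the estimation of tail dependence, and Genest, Mesfioui and Ne\v{s}lehov\'a \cite{GMN} took up the multivariate problem.

The idea of the present proof is that $\C+\CC$ contains two copies of $\C$, one for each marginal correction:
\begin{equation}
\label{eq:split}
\C+\CC=(\C-\LL_1)+(\C-\LL_2).
\end{equation}
The corrections can therefore be handled one at a time. All that is needed is that after either of them has been subtracted, the process remains non-negatively correlated with every value of $\C$.

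\begin{proposition}
\label{p:one}
In the setting of Proposition~\ref{p:main}, one has, for $j\in\{1,2\}$ and all $\bx,\by\in[0,1]^2$,
\begin{equation}
\label{eq:one}
\cov\{\C(\bx)-\LL_j(\bx),\C(\by)\}\ge 0.
\end{equation}
\end{proposition}

\begin{example}
Take $C(u,v)=uv$, $\bx=(u,v)$ and $\by=(s,t)$. The covariance in \eqref{eq:one} equals $(u\wedge s)(v\wedge t-vt)$ for $j=1$ and $(v\wedge t)(u\wedge s-us)$ for $j=2$. Replacing $\by$ by $(s,1)$ and by $(1,t)$, one deduces from \eqref{eq:split} that
$$
\cov\{\C(\bx)+\CC(\bx),\C(\by)-\CC(\by)\}=us\,(v\wedge t-vt)+vt\,(u\wedge s-us).
$$
This is the gap between the two sides of \eqref{eq:main} reported in \cite{GS2010} for the independence copula.
\end{example}

\section{Consequences for inference}
\label{section:3}

Up to an additive constant, each of Blomqvist's beta, Spearman's rho, Spearman's footrule and Gini's gamma has the form $\int C\,\dd\mu$ for a finite positive measure $\mu$ on $[0,1]^2$. The limiting errors of the plug-in estimators built from $C_n$ and $\hat C_n$ are then $\int\C\,\dd\mu$ and $\int\CC\,\dd\mu$. Integration of \eqref{eq:main} with respect to $\mu\otimes\mu$ gives
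$$
\var\left(\int\CC\,\dd\mu\right)\le\var\left(\int\C\,\dd\mu\right),
$$
so the estimator that ignores the margins is asymptotically at least as precise as the one that uses them. This application is due to Genest and Segers, who carry it over to non-decreasing Hadamard differentiable functionals \cite[Proposition~3]{GS2010}.

\section{Discussion}
\label{section:4}

The elementary facts used in the Appendix, namely \eqref{eq:der}, the monotonicity of $C(z,v)/z$ and the bound $C(z,v)\le z$, are also those used in \cite{GS2010}. There they serve to verify eight comparisons, four in each of two configurations. Each comparison is a non-negative multiple of an instance of \eqref{eq:one} in which the second point lies on the upper or right edge of the square. Two things shorten the argument. First, bounding a minimum from below by a product proves \eqref{eq:one} for all pairs of points at once. Second, the factorization delivers \eqref{eq:main} without the covariance function of $\CC$ ever being computed. This comparison concerns the proof in \cite{GS2010}; the proofs in \cite{Buecher,GMN} were not available when this note was written.

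Proposition~\ref{p:one} captures the LTD assumption exactly. Indeed, for $j=1$, $\bx=(u,v)$ and $\by=(u,1)$, Inequality \eqref{eq:one} reads
$$
(1-u)\{C(u,v)-u\,\dot C_1(u,v)\}\ge0,
$$
which says that $u\mapsto C(u,v)/u$ has a non-positive derivative on $(0,1)$. The case $j=2$ is symmetric.

Some positive dependence is also necessary for \eqref{eq:main} itself. As $\CC(u,1)=\CC(1,v)=0$, the choice $\bx=(u,1)$, $\by=(1,v)$ turns \eqref{eq:main} into $C(u,v)\ge uv$. Regarding the question about negative dependence raised in \cite[Section~4]{GS2010}, it follows that independence is the only negative quadrant dependent copula for which \eqref{eq:main} holds at all pairs of points.

Finally, the method is a bivariate one. In dimension $d\ge3$ there are $d$ marginal corrections but still only two copies of $\C$ in $\C+\CC$, and no claim is made here about that case.

\section*{Appendix: Proofs}

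\begin{proof}[Proof of Proposition~\ref{p:main}]
If $\by=(s,t)$, then $\C(\by)-\CC(\by)$ is a linear combination of $\C(s,1)$ and $\C(1,t)$ with the non-negative coefficients $\dot C_1(\by)$ and $\dot C_2(\by)$. Hence by \eqref{eq:split} and Proposition~\ref{p:one},
$$
\cov\{\C(\bx)+\CC(\bx),\,\C(\by)-\CC(\by)\}\ge0 .
$$
Add to this the same inequality with $\bx$ and $\by$ interchanged. The mixed terms cancel, leaving $2\cov\{\C(\bx),\C(\by)\}-2\cov\{\CC(\bx),\CC(\by)\}\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
As the two coordinates play the same role, take $j=1$. Write $\bx=(u,v)$ and $\by=(s,t)$. One may suppose $us>0$, since otherwise one of the two variables in \eqref{eq:one} vanishes almost surely. Set $w=u\wedge s$ and $p=C(u,v)/u$. The minimum of two numbers in $[0,w]$ is at least their product divided by $w$. Together with the LTD property, this gives
$$
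C(w,v\wedge t)=C(w,v)\wedge C(w,t)\ge\frac{C(w,v)}{w}\,C(w,t)\ge p\,C(w,t).
$$
It then follows from \eqref{eq:cov} that
\begin{align*}
\cov\{\C(\bx)-\LL_1(\bx),\C(\by)\}
&=C(w,v\wedge t)-pu\,C(s,t)-\dot C_1(u,v)\{C(w,t)-u\,C(s,t)\}\\
&\ge\{p-\dot C_1(u,v)\}\,\{C(w,t)-u\,C(s,t)\}.
\end{align*}
The first factor is non-negative by \eqref{eq:der}. So is the second, because the LTD property and $w\ge us$ yield $C(w,t)\ge w\,C(s,t)/s\ge u\,C(s,t)$.
\end{proof}

\end{document}
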